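\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{teo}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Orb}{\mathcal O}
\newcommand{\g}{\mathbf g}
\newcommand{\y}{\mathbf y}
\newcommand{\e}{\mathbf e}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Symmetric quivers and cluster algebras from arbitrary orbifolds}
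\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We attach a symmetric quiver to every triangulation of an orbifold with marked points, and define a Caldero--Chapoton map on its symmetric representations. At orbifold points of weight $\frac12$ the map counts symplectic subrepresentations. At points of weight $2$ it depends on a maximal isotropic subspace. Every non-initial cluster variable whose arc has no notched end is the character of an indecomposable symmetric representation. The others are given by alternating sums of two or four characters. We also express the $F$-polynomials through those of curves on a surface of the same rank. This extends results of Ciliberti on orbifolds with one orbifold point.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Orb$ be an oriented surface with marked points and finitely many orbifold points, each of weight $2$ or $\frac12$. Felikson, Shapiro and Tumarkin \cite{FeST} attach to $\Orb$ a skew-symmetrizable cluster algebra, whose cluster variables $x_\gamma$ are indexed by tagged arcs. A disc with one orbifold point gives type $B_n$ (weight $2$) or type $C_n$ (weight $\frac12$).

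For these two types, Ciliberti \cite{C1} wrote every $F$-polynomial in terms of $F$-polynomials of type $A_n$. She matched the non-initial cluster variables with the indecomposable orthogonal or symplectic representations of a symmetric quiver, and she proposed extending this categorification to orbifolds. The acyclicity assumption in the categorical form of her type $B$ formula was removed in \cite{C3}. The most general result in this direction that we know is \cite{C4}. It concerns unpunctured orbifolds with a single orbifold point, of weight $2$, and its formulas cover arcs whose restriction has one or two pieces.

In this paper we allow any genus, any number of punctures, any number of orbifold points of both weights, any initial triangulation $T$ and any arc. Cutting $\Orb$ along the pending arcs of $T$ leads to a surface $\bar S$ whose skew-symmetric cluster algebra has the same rank. An arc $\gamma$ which crosses the pending arcs $k$ times gives $k+1$ arcs of $\bar S$. Each crossing can be resolved in two ways, so each $J\subseteq\{1,\dots,k\}$ determines a family $\Res_J(\gamma)$ of curves in $\bar S$. We write $\bar F_\delta$ for the $F$-polynomial of such a curve.

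\begin{teo}[\ref{thm:A}]
If $\gamma$ is non-initial and has no notched end, then
\[
F_\gamma=\sum_{J\subseteq\{1,\dots,k\}}\varepsilon_J\,\y^{\mathbf c_J}\prod_{\delta\in\Res_J(\gamma)}\bar F_\delta ,
\]
where the signs $\varepsilon_J$ and the monomials $\y^{\mathbf c_J}$ are computed by the rules \eqref{eq:rules}.
\end{teo}

For $k\le1$ and weight $2$ these are the terms found in \cite{C1,C4}.

Our main result is the categorification. We glue the quiver $\bar Q$ of $T$ to its opposite along the pending arcs. A symmetric representation $M$ of the resulting quiver amounts to a representation $\Res M$ of $\bar Q$ with a nondegenerate form on $V_p$ for each pending arc $p$. The form is symmetric for weight $2$ and skew-symmetric for weight $\frac12$. A \emph{polarization} $\Lambda$ consists of a maximal isotropic subspace $\Lambda_p\subseteq V_p$ for weight $2$, and of $\Lambda_p=0$ for weight $\frac12$. Let $\Gr_\e(M,\Lambda)$ be the space of subrepresentations $U\subseteq\Res M$ of type $\e$, together with subspaces
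\[
W_p\subseteq U_p\cap U_p^\perp\subseteq\Lambda_p .
\]
Put $F_{M,\Lambda}=\sum_\e\chi(\Gr_\e(M,\Lambda))\,\y^\e$. A vector $\g_M$ is read off from the kernels of the maps of $\Res M$.

\begin{teo}[\ref{thm:main}]
Let $\gamma$ be a non-initial tagged arc. If it has no notched end, there is an indecomposable symmetric representation $M$, which determines $\gamma$, and a polarization $\Lambda$ such that
\[
F_\gamma=F_{M,\Lambda},\qquad \g_\gamma=\g_M .
\]
Cluster monomials in such variables are obtained from direct sums. If $\gamma$ has notched ends, then $F_\gamma$ is an explicit alternating sum, with monomial coefficients, of two or four polynomials $F_{M,\Lambda}$.
\end{teo}

In particular, one representation suffices for every non-initial cluster variable of an unpunctured orbifold. If all weights are $\frac12$, there is no polarization to choose, and $F_\gamma$ is the generating function of the Euler characteristics of the varieties of \emph{symplectic} subrepresentations. To our knowledge this is new even in type $C_n$. The maps in \cite{C1,C4} are instead assembled from ordinary $F$-polynomials, one indecomposable at a time.

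One would like a single representation, with no extra datum, in every case. We fall short of this in two respects. First, we use a polarization for weight $2$. Proposition \ref{prop:nogo} shows that, already in type $B_2$, it cannot be replaced by any weight depending only on the isometry type of $U_p\subseteq V_p$. Second, for general notched arcs we obtain an alternating sum, and we do not know whether a single character suffices.

Other categorifications of skew-symmetrizable cluster algebras use group actions \cite{Dem}, species with potential \cite{GLF}, locally free modules \cite{LM} and, in great generality, monodromy characters \cite{Fei}. Our contribution concerns symmetric quivers. The combinatorial input, Proposition \ref{prop:states}, is a variant of known expansion formulas; see \cite{MSW,PRS} for surfaces and \cite{CT,C2,BKKKY} for orbifolds. We prove it because we need one statement covering both weights and all tags. The matrices in Section \ref{sec:formulas} go back to \cite{FG,MW}. The torus actions in Section \ref{sec:proof} adapt a method of Cerulli Irelli \cite{CI} and Haupt \cite{H} to representations with forms.

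Section \ref{sec:background} fixes conventions. Section \ref{sec:formulas} contains the expansion formulas. Section \ref{sec:cat} constructs the categorification, assuming a lemma on Euler characteristics which is proved in Section \ref{sec:proof}.

\section{Background}\label{sec:background}

\subsection{Change of the initial seed}

We follow the conventions of \cite{FZ}. With principal coefficients at a seed with cluster $\mathbf u$ and exchange matrix $B$, a cluster variable equals $\mathbf u^{\g}F(\hat\y)$, where $\hat y_j=y_j\prod_iu_i^{b_{ij}}$. The $\g$-vectors of a cluster form a $\ZZ$-basis, distinct cluster variables have distinct $\g$-vectors, and $\mathbf c$-vectors are sign-coherent \cite{GHKK,NZ}.

Let $F',\g'$ be the data of the same variable after the initial seed is mutated at $k$. Put $[a]_+=\max(a,0)$. By \cite[Proposition 6.8]{FZ} and sign-coherence (see \cite{NZ,FuG}),
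\begin{gather}
F(\y)=(1+y_k)^{[-g_k]_+}(1+y_k^{-1})^{-[g_k]_+}F'(\y'),\label{eq:F}\\
y_k'=y_k^{-1},\qquad y_j'=y_j\,y_k^{[b_{kj}]_+}(1+y_k)^{-b_{kj}}\quad(j\ne k),\label{eq:y}\\
g_k'=-g_k,\qquad g_j'=g_j+[b_{jk}]_+[g_k]_+-[-b_{jk}]_+[-g_k]_+\quad(j\neq k).\label{eq:g}
\end{gather}

\subsection{Cluster algebras from orbifolds}

An orbifold $\Orb$ is a compact connected oriented surface with a nonempty finite set of marked points, which meets every boundary component, and a finite set of further interior points of weight $2$ or $\frac12$. Interior marked points are called punctures. As usual, we exclude spheres with fewer than four marked and orbifold points, monogons with fewer than two interior ones, and digons and triangles with none. An arc is \emph{ordinary} if it joins two marked points, and \emph{pending} if it joins a marked point to an orbifold point. A pending arc has the weight of its orbifold point.

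We use the following facts from \cite{FST,FT,FeST}.
\begin{itemize}
\item Cluster variables correspond to tagged arcs, clusters to tagged triangulations, and mutations to flips. If $\Orb$ is closed with one marked point, only plain arcs occur.
\item Any two ideal triangulations are connected by flips of arcs which are not radii of self-folded triangles.
\item Changing all tags at one puncture preserves flips and exchange matrices.
\end{itemize}
By the last fact, we may assume that the initial seed comes from an ideal triangulation $T$.

Surround each pending arc $p\in T$ by a loop $\ell_p$, which bounds a monogon. Outside these monogons, $\Orb$ is cut into triangles, and we give the side $\ell_p$ the label $p$. Let $\bar Q$ be the quiver with vertex set $T$ and one arrow for each corner of a triangle whose two sides are not boundary segments. The arrow turns clockwise about the marked point at that corner. Loops and $2$-cycles are kept. Put $\bar b_{ij}=\#\{j\to i\}-\#\{i\to j\}$.

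If a self-folded triangle has loop $\ell$ and radius $r$, then $\ell$ stands for the notched copy of $r$, and the row and column of $r$ in $\bar B=(\bar b_{ij})$ are replaced by those of $\ell$. The exchange matrix of $T$ is $b_{ij}=d_i\bar b_{ij}n_j$, with the following constants.
\[
\begin{array}{l|ccc}
i& d_i&n_i&\kappa_i\\\hline
\text{ordinary}&1&1&1\\
\text{pending of weight }2&2&1&1/2\\
\text{pending of weight }1/2&1&2&1/2
\end{array}
\]

For a self-folded triangle, let $y^+,g^+$ and $y^-,g^-$ be the coordinates of the plain and of the notched radius. From now on we use the \emph{ideal coordinates}
\begin{equation}\label{eq:ideal}
y_\ell=y^-,\quad y_r=y^+/y^-,\qquad g_\ell=g^-,\quad g_r=g^+-g^- .
\end{equation}
This change of coordinates is invertible over $\ZZ$, and it is trivial if $T$ has no self-folded triangles. We write $F_\gamma$ and $\g_\gamma$ for the data of $x_\gamma$ with respect to $T$.

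\section{Cluster expansion formulas for orbifolds}\label{sec:formulas}

\subsection{A sum over states}

Let $\gamma$ be a tagged arc. We define a simple curve $\lambda$, independent of $T$. If $\gamma$ is pending of weight $\frac12$, we first replace it by the loop around it, and give both ends the tag of $\gamma$. We then let each end at a marked point $z$ turn about $z$, clockwise if it is plain and counterclockwise if it is notched. It turns forever if $z$ is a puncture, and until it meets the boundary otherwise. An end at an orbifold point of weight $2$ is left as it is.

Put $\lambda$ in minimal position with respect to the sides of the triangles. Since $\lambda$ is simple, a visit to the monogon of $p$ either ends at the orbifold point, or crosses $p$ once and leaves. A visit of the second kind is a \emph{passage}. Traverse it clockwise about the marked endpoint of $p$. Its first crossing with $\ell_p$ is called \emph{upper} and its second \emph{lower}.

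\begin{definition}\label{def:states}
Let $\Gamma$ be the path, possibly infinite, whose vertices are the points where $\lambda$ meets the sides of the triangles. A segment in a triangle is an \emph{arrow edge}, directed clockwise about the corner that it cuts off. A passage is a \emph{passage edge}. A \emph{state} is a finite set $S$ of vertices, none on the boundary, such that:
\begin{itemize}
\item if $S$ contains the source of an arrow edge, it contains the target;
\item if $S$ contains the upper point of a passage, it contains the lower one;
\item for weight $\frac12$, it contains both points of a passage or neither.
\end{itemize}
Let $S_i$ be the set of points of $S$ with label $i$, and let $h(S)$ be the number of passages with exactly one point in $S$. Put
\[
Z(\Gamma)=\sum_S2^{h(S)}\prod_{i\in T}y_i^{|S_i|/n_i}.
\]
\end{definition}

For a puncture $z$, let $c_z$ be the monomial $\prod_iy_i^{|S_i|/n_i}$ of the set $S$ of crossings along one full turn about $z$. The series $Z(\Gamma)$ is a finite combination of geometric series in the $c_z$. Hence it is a rational function, and it converges for positive $\y$ with all $c_z<1$. Let $\out(v)$ be the number of arrow edges leaving $v$.

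\begin{proposition}\label{prop:states}
For every tagged arc $\gamma$,
\[
F_\gamma=Z(\Gamma)\prod_{\text{notched ends of }\lambda}(1-c_z),\qquad
(\g_\gamma)_i=d_i\sum_{v\text{ with label }i}\bigl(\out(v)-\kappa_i\bigr).
\]
In the last sum the two points of a passage are taken together, so that almost all terms vanish.
\end{proposition}

\begin{proof}
\emph{Step 1: removing the points of weight $2$.} Turn each of them into a puncture, at which arcs are tagged plain. Then $p$ becomes the radius $r$ of a self-folded triangle with loop $\ell=\ell_p$. This is the local unfolding of \cite{FeST}: the flip of $p$ becomes the product of the commuting mutations at the two tagged radii. Identifying the two radii commutes with mutation, because their rows in the exchange matrix are equal and $\mathbf c$-vectors are sign-coherent. So the data for $\Orb$ are obtained by setting $y^+=y^-=y_p$ and $g_p=g^++g^-$. In ideal coordinates this means
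\[
y_\ell=y_p,\qquad y_r=1,\qquad g_p=2g_\ell+g_r .
\]
A passage becomes a path $\ell\to r\to\ell$, whose closed subsets have weights $1,y_p,y_p,y_p^2$. An end at the orbifold point becomes $\ell\leftarrow r\to r\to\cdots$, and these points $r$ lie in no state. In both cases, each crossing $v$ with $\ell$ accounts for $2\out(v)-1$ in $2g_\ell+g_r$, where $\out$ counts only edges outside the monogon. Thus the formulas for the new orbifold specialize to those for $\Orb$.

From now on all weights are $\frac12$, and we count a passage as a single crossing with $p$. States are then the finite sets of interior crossings closed under arrows. A crossing with $i$ has weight $y_i$ and contributes $\out(v)-1$ to the $i$-th coordinate of the proposed $\g$-vector.

\emph{Step 2: invariance under flips.} Let $T'$ be the flip of $T$ at an arc $k$ which is not a radius. Pass to the universal cover of the orbifold with its marked points removed. The lifts of $k$ are diagonals of quadrilaterals with disjoint interiors, and flipping all of them gives the lift of $T'$. The lifts of $\lambda$ are pairwise disjoint, and $\Gamma$ can be read along any one of them.

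Name the sides of a quadrilateral so that its two triangles carry the arrows $a\to k\to b\to a$ and $c\to k\to d\to c$. Attach the factor $y_k/(1+y_k)$ to the sides $a,c$ and the factor $1+y_k$ to the sides $b,d$. In ideal coordinates, \eqref{eq:F} is unchanged, and for $j\ne k$ the rules \eqref{eq:y} and \eqref{eq:g} read as follows.
\begin{itemize}
\item $y_j'/y_j$ is the product of the factors attached to one fixed lift of $j$.
\item $g_j'=g_j+\beta_j[g_k]_+-\alpha_j[-g_k]_+$. Here $\alpha_j$ of the sides $a,c$, and $\beta_j$ of the sides $b,d$, lie over $j$.
\end{itemize}
To check this, suppose first that neither $k$ nor its flip $k'$ is the loop of a self-folded triangle. Then no arrows at $k$ cancel, and the rules follow from the definition of $B$. If a side is such a loop, the two tagged radii change in the same way, so $y_r$ and $g_r$ do not change. If $k=\ell$, two adjacent sides lie over $r$, and the rules give $y_r'=y_ry_\ell=y^+$ and $g_r'=g_r+g_\ell=g^+$. This is correct, since the matrix entry between the two radii is $0$. The case where $k'$ is a loop is inverse to this one.

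Consider a segment of the lifted curve across a quadrilateral. Let $s,t\in\{0,1\}$ record whether its two endpoints are in the state. Let $W_{st}$ be the total weight of the allowed choices at its crossing with the diagonal; if there is no crossing, $W_{st}$ is $1$ or $0$ according to whether $(s,t)$ is allowed. Define $W'$ in the same way for $T'$. Put $D_-=\diag(1,y_k/(1+y_k))$ and $D_+=\diag(1,1+y_k)$. There are two basic cases.
\begin{itemize}
\item[(I)] $b\to a$ becomes $b\to k'\to a$. Then
\[W=\mat1101,\qquad W'=\mat1{1+y_k^{-1}}0{y_k^{-1}},\qquad W=D_+W'D_-.\]
\item[(II)] $a\to k\leftarrow c$ becomes $a\leftarrow k'\to c$. Then
\[W=\mat{1+y_k}{y_k}{y_k}{y_k},\qquad W'=\mat111{1+y_k^{-1}},\qquad W=(1+y_k)D_-W'D_-.\]
\end{itemize}
Up to the symmetry $(a,b)\leftrightarrow(c,d)$, the remaining cases are (I$'$) and (II$'$), obtained by exchanging $T$ and $T'$.

Segments of kinds (II) and (II$'$) would cross, so they do not both occur. Their numbers are therefore $[-g_k]_+$ and $[g_k]_+$, computed from the proposed $\g$-vector. Summing first over the crossings with the diagonals shows that $Z(\Gamma)$ satisfies \eqref{eq:F}. A full turn about a puncture involves only (I) and (I$'$), so $c_z$ is unchanged.

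In (I) and (I$'$), out-degrees on the sides do not change, and the crossing with the diagonal contributes $0$. In (II), the out-degrees on $a$ and $c$ drop by one, and the contribution of the diagonal passes from $-1$ to $1$. The reverse happens on $b$ and $d$ in (II$'$). This is the rule for $\g$. Hence, for fixed $\gamma$, the proposition holds for all ideal triangulations as soon as it holds for one.

\emph{Step 3: changing a tag.} Suppose that $\gamma$ is notched at $z$. Then $\Orb$ has another marked point, so we may choose $T$ with $z$ inside a self-folded triangle $(\ell,r)$. Here $c_z=y_r$. Changing the tags of $\gamma$ at $z$ exchanges the superscripts $+$ and $-$ in $F_\gamma$ and $\g_\gamma$. We check that it has the same effect on the proposed formulas.

Nothing changes outside $\ell$, and $\e_\ell$ is symmetric in $\pm$. A path $\ell\to r\to\ell$ has the symmetric weights $1$, $y^++y^-$, $y^+y^-$, and contributes a multiple of $\e_\ell$. A plain end $\ell\leftarrow r\to r\to\cdots$ has weight $1$ or $y^-$, according to whether its point $\ell$ is out of or in the state. A notched end $\ell\to r\leftarrow r\leftarrow\cdots$, multiplied by $1-y_r$, has weight $1$ or $y^+$. Apart from multiples of $\e_\ell$ common to both, these ends contribute $\e_r$ and $\e_\ell-\e_r$, that is, $(g^+,g^-)=(1,0)$ and $(0,1)$. This proves the claim.

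\emph{Step 4.} By Steps 2 and 3 we may assume that $\gamma$ is plain and belongs to $T$. Then $\lambda$ crosses $\gamma$ at one point and turns clockwise on both sides of it. The only state is empty, and the proposed $\g$-vector is $\e_\gamma$, as required.
\end{proof}

We now pass to finite paths. Let $\gamma$ be non-initial, and let $N$ be the set of notched ends of $\lambda$. For each $\nu\in N$, choose an arrow edge $v_\nu'\to v_\nu$ far out in its spiral. Let $\tau_\nu$ be the label of $v'_\nu$, and let $c_\nu=c_z$ for the puncture $z$ of $\nu$.

For $K\subseteq N$, define $\Gamma_K$ as follows. Delete from $\Gamma$ all points which lie in no state. Then cut off the spiral beyond $v_\nu$ if $\nu\in K$, and one full turn further along if $\nu\notin K$. If $N=\emptyset$, the deleted points are exactly those created by turning the ends, so $\Gamma_\emptyset$ records the crossings of $\gamma$ itself (or of its loop).

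\begin{lemma}\label{lem:finite}
Each $\Gamma_K$ is a nonempty finite path which contains both points of a passage or neither. Let $m_i$ be the number of its points with label $i$. Let $a_i$ be the number of arrow edges of $\Gamma$ which start at a point with label $i$ and end in $\Gamma_K$. Then
\[
F_\gamma=\sum_{K\subseteq N}(-1)^{|K|}Z(\Gamma_K)\prod_{\nu\in K}c_\nu,\qquad
\g_\gamma=\sum_id_i(a_i-\kappa_im_i)\,\e_i-\sum_{\nu\in N}d_{\tau_\nu}\e_{\tau_\nu}.
\]
\end{lemma}

\begin{proof}
A point lies in no state exactly when, from that point on, $\lambda$ turns clockwise about a marked point, forever or up to the boundary. These points form end segments of $\Gamma$. They exhaust $\Gamma$ only if $\gamma\in T$.

By the definition of a state, a passage could be broken only by deleting the upper point of a passage of weight $2$ and keeping the lower one. In that case $\lambda$ leaves the monogon at the upper point and turns clockwise about an end of $\ell_p$. The lower point lies between the upper point and this end. Since $\lambda$ is simple, the strand through the lower point is trapped and turns in the same way. So the lower point is deleted too.

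Fix $\nu\in N$ and the part of a state which is not beyond $v_\nu$. Consider the total weights of its completions in the whole spiral, in one turn, and in the empty set. If $v_\nu$ is not in the state, all three are $1$. Otherwise they are $R/(1-c_\nu)$, $R+c_\nu$ and $1$, where $R$ is the total weight of the allowed initial segments shorter than a full turn. In both cases, $1-c_\nu$ times the first equals the second minus $c_\nu$ times the third. Applying this to each $\nu$ gives the formula for $F_\gamma$.

All arrow edges starting in $\Gamma_K$ end in $\Gamma_K$. So $(\g_\gamma)_i/d_i-(a_i-\kappa_im_i)$ is a sum over the deleted points with label $i$. Each contributes the number of its outgoing arrow edges not ending in $\Gamma_K$, minus $\kappa_i$. Every deleted ordinary point and every deleted passage contributes $0$, except the first one in a counterclockwise spiral, which contributes $-1$.
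\end{proof}

\subsection{Reduction to a surface of the same rank}

Glue the triangles of $T$ along the ordinary arcs. Attach to each side $\ell_p$ a new triangle, whose other two sides are boundary segments meeting at a new marked point $*_p$. This gives a triangulated surface $\bar S$ with exchange matrix $\bar B$.

For a curve $\delta$ joining marked points of $\bar S$, let $\bar F_\delta$ be the sum of $\prod_{v\in S}y_v$ over the sets $S$ of its crossings, in minimal position, which are closed under arrows. Here $y_v$ is the variable of the label of $v$. Put $\bar F_\delta=0$ if $\delta$ is contractible. By Proposition \ref{prop:states}, this is the $F$-polynomial of $x_\delta$ when $\delta$ is a plain tagged arc. In general it is the polynomial of a generalized arc in the sense of \cite{MW}.

\begin{definition}
Let $\gamma$ be non-initial, with no notched end, and let $\Gamma_\emptyset$ have $k$ passages. Cut $\gamma$ (or its loop) at the passages, and prolong each end lying on $\ell_p$ to $*_p$. This gives $k+1$ arcs of $\bar S$. For $J\subseteq\{1,\dots,k\}$, define $\Res_J(\gamma)$ by treating the two ends created at the $j$-th passage as follows.
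\begin{itemize}
\item For weight $2$, leave them at $*_p$ if $j\notin J$. If $j\in J$, join them and pull the curve off $*_p$.
\item For weight $\frac12$, slide both along the boundary to the same endpoint of $\ell_p$. Looking from $\ell_p$ towards $*_p$, use the right endpoint if $j\notin J$ and the left one if $j\in J$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:A}
There are signs $\varepsilon_J$ and vectors $\mathbf c_J\geq0$, computed by \eqref{eq:rules}, such that
\[
F_\gamma=\sum_{J\subseteq\{1,\dots,k\}}\varepsilon_J\,\y^{\mathbf c_J}\prod_{\delta\in\Res_J(\gamma)}\bar F_\delta .
\]
If all passages have weight $2$, then $\varepsilon_\emptyset\y^{\mathbf c_\emptyset}=1$.
\end{theorem}

\begin{proof}
Let $w_0,w_1$ be the standard column vectors, and put
\[
w=w_0+w_1,\qquad A=\mat1101,\qquad \Omega=A-A^t,\qquad Y_v=\diag(1,y_v).
\]
We assign a matrix product to an oriented curve in $\bar S$, not necessarily in minimal position. A crossing $v$ gives $Y_v$. Between two crossings we put $A$ if the corner cut off is on the right, $A^t$ if it is on the left, and $\Omega$ for a U-turn. We begin with $w^t$, $w_0^t$ or $w_1^t$, according to whether the curve starts at the vertex opposite to its first crossed arc, at the left endpoint of that arc, or at its right endpoint. The last factor is defined by reversing the curve and transposing.

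For a curve in minimal position, the product is $\bar F_\delta$. Direct calculation gives
\begin{equation}\label{eq:rules}
\begin{gathered}
Y_v\Omega Y_v=y_v\Omega,\quad \Omega^2=-1,\quad A\Omega A^t=A^t\Omega A=\Omega,\quad A\Omega A=-A^t,\quad A^t\Omega A^t=A,\\
w^t\Omega A=-w_0^t,\quad w^t\Omega A^t=w_1^t,\quad w^t\Omega w=0,\quad w_0^t\Omega=w_1^t,\quad w_1^t\Omega=-w_0^t,\\
w_s^tY_v=y_v^sw_s^t,\quad w_0^tA=w_1^tA^t=w^t,\quad w_0^tA^t=w_0^t,\quad w_1^tA=w_1^t .
\end{gathered}
\end{equation}
These identities and their transposes realize the homotopies which remove a U-turn, or remove a crossing with an arc incident to an endpoint. Apply them as long as possible. We reach a curve in minimal position, a side of a triangle (value $1$), or a contractible curve (value $0$). So the product for any curve $\delta$ is a sign times a monomial times $\bar F_\delta$.

By Lemma \ref{lem:finite}, $F_\gamma=Z(\Gamma_\emptyset)$. This is a product of the same matrices along $\Gamma_\emptyset$, except that a passage, together with its two points, contributes
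\[
Y_p\,ww^t\,Y_p\pm Y_p\,\Omega\,Y_p\quad\text{for weight }2,\qquad\qquad
w_0w_0^t+y_p\,w_1w_1^t\quad\text{for weight }\tfrac12 .
\]
The sign is $+$ if the upper point comes first; note that $ww^t+\Omega=\mat1201$. In each case the two summands describe the two alternatives in the definition of $\Res_J(\gamma)$. Expanding the product proves the theorem.
\end{proof}

\section{The categorification}\label{sec:cat}

\subsection{The symmetric quiver of a triangulation}

Let $Q$ be obtained by gluing $\bar Q$ and $\bar Q^{\mathrm{op}}$ along the pending vertices. Exchanging the two halves is an arrow-reversing involution $\sigma$, which fixes exactly the pending vertices and no arrow. Consider the paths in $\bar Q$ formed by the arrow of a corner followed by the arrow of the next corner of the same triangle. Let $I$ be the ideal generated by these paths and their images under $\sigma$. The algebra $\CC Q/I$ may be infinite-dimensional, but all our representations are finite-dimensional. For a disc with one orbifold point, $(Q,I,\sigma)$ is the bound symmetric quiver of \cite{C1}.

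\begin{definition}
A \emph{symmetric representation} $M$ is a representation $(V,f)$ of $(Q,I)$, with a perfect pairing $V_i\times V_{\sigma(i)}\to\CC$ for each $i\in T$, such that
\[
\langle f_\alpha v,v'\rangle+\langle v,f_{\sigma(\alpha)}v'\rangle=0\qquad\text{for every arrow $\alpha$ of $\bar Q$.}
\]
The form on $V_p$ is required to be symmetric if $p$ has weight $2$, and skew-symmetric if $p$ has weight $\frac12$. We write $\Res M$ for the restriction of $M$ to $\bar Q$.
\end{definition}

When all weights agree, these are the orthogonal or symplectic representations of Derksen and Weyman \cite{DW}. Mixed signs appear in \cite{Sh}. The restriction of $M$ to $\bar Q^{\mathrm{op}}$ is dual to $\Res M$. So $M$ is determined by $\Res M$ and the forms on the spaces $V_p$, and these forms can be chosen freely.

\subsection{A Caldero--Chapoton map}

For $U_p\subseteq V_p$, write $\rad U_p=U_p\cap U_p^\perp$.

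\begin{definition}
A \emph{polarization} of $M$ is a family $\Lambda=(\Lambda_p)$, where $\Lambda_p\subseteq V_p$ is maximal isotropic for weight $2$, and $\Lambda_p=0$ for weight $\frac12$. For $\e=(e_i)\in\ZZ_{\ge0}^T$, let $\Gr_\e(M,\Lambda)$ be the constructible set of pairs $(U,(W_p))$ such that $U$ is a subrepresentation of $\Res M$,
\[
\dim U_i=n_ie_i\ \text{ for all }i,\qquad W_p\subseteq\rad U_p\subseteq\Lambda_p\ \text{ for all pending }p .
\]
The subspaces $W_p$ may have any dimension. Put
\[
F_{M,\Lambda}=\sum_\e\chi\bigl(\Gr_\e(M,\Lambda)\bigr)\,\y^\e .
\]
Let $s\to s'\to s''$ be the sides of a triangle in the cyclic order of the arrows. Put $K_s=\ker(V_{s'}\to V_{s''})$, with $V=0$ on boundary segments. Define $\g_M\in\ZZ^T$ by
\[
(\g_M)_i=d_i\Bigl(\sum_{s\text{ with label }i}\dim K_s-\kappa_i\dim V_i\Bigr).
\]
\end{definition}

The pair $(F_{M,\Lambda},\g_M)$ defines a Laurent polynomial $\mathbf u^{\g}F(\hat\y)$, after undoing \eqref{eq:ideal}. We call it the \emph{character} of $(M,\Lambda)$. For an unpunctured surface without orbifold points it is the usual character \cite{CC,DWZ}.

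Suppose that $\Res M$ has a basis $\mathcal B$, compatible with the vertices, with the following properties.
\begin{itemize}
\item Each arrow sends basis vectors to basis vectors or to $0$, and is injective on those that it does not kill.
\item Each basis vector of $V_p$ pairs nontrivially with exactly one basis vector, possibly itself.
\item For weight $2$, the space $\Lambda_p$ is spanned by one vector from each pair of distinct partners. We call this vector lower and its partner upper.
\end{itemize}
Form a graph $G$ on $\mathcal B$. It has an arrow edge $b\to f_\alpha b$ with label $\alpha$ whenever $f_\alpha b\neq0$. It has an edge with label $p$ between partners in $V_p$, which is a loop for a self-paired vector and a passage edge otherwise. Definition \ref{def:states} then defines $Z(G)$; the loops impose no condition.

\begin{lemma}\label{lem:loc}
Assume that each component of $G$ is a tree with at most one self-pairing loop added, and that distinct loops have distinct labels. Then $F_{M,\Lambda}=Z(G)$.
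\end{lemma}

We prove this in Section \ref{sec:proof}.

\subsection{Arcs as symmetric representations}

Let $\gamma$ be non-initial, and let $K\subseteq N$ be as in Lemma \ref{lem:finite}. We define a symmetric representation $M_K(\gamma)$ as follows.

The points of $\Gamma_K$ with label $i$ form a basis of $V_i$, and the arrow edges define the maps of $\bar Q$. The relations hold because consecutive segments of $\lambda$ lie on opposite sides of the arc between them. For each passage put $\langle\text{upper},\text{lower}\rangle=1$, and extend symmetrically or skew-symmetrically. If $\gamma$ ends at an orbifold point of weight $2$, its last crossing $v_0$ belongs to no passage, and we put $\langle v_0,v_0\rangle=1$. All other pairings of basis vectors are $0$.

The forms are nondegenerate by Lemma \ref{lem:finite}. For weight $2$, the lower points span a maximal isotropic subspace, so they define a polarization $\Lambda_K(\gamma)$. If $N=\emptyset$, we omit the index $K$.

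\begin{theorem}\label{thm:main}
Let $T$ be any ideal triangulation of any orbifold, and let $\gamma$ be a non-initial tagged arc.
\begin{itemize}
\item[(i)] If $\gamma$ has no notched end, then
\[F_\gamma=F_{M(\gamma),\Lambda(\gamma)},\qquad \g_\gamma=\g_{M(\gamma)} .\]
The symmetric representation $M(\gamma)$ is indecomposable, and distinct arcs give non-isomorphic representations.
\item[(ii)] Let $\gamma_1,\dots,\gamma_m$ be pairwise compatible arcs as in (i), with repetitions allowed. Then $\bigoplus_jM(\gamma_j)$ has a polarization for which its character is $x_{\gamma_1}\cdots x_{\gamma_m}$.
\item[(iii)] In general,
\[
F_\gamma=\sum_{K\subseteq N}(-1)^{|K|}F_{M_K(\gamma),\Lambda_K(\gamma)}\prod_{\nu\in K}c_\nu,\qquad
\g_\gamma=\g_{M_\emptyset(\gamma)}-\sum_{\nu\in N}d_{\tau_\nu}\e_{\tau_\nu}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
The graph of $M_K(\gamma)$ is the path $\Gamma_K$, with a loop added at $v_0$ if that point exists. By Lemma \ref{lem:loc}, its polynomial is $Z(\Gamma_K)$.

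Take a triangle with sides $s\to s'\to s''$. The segment of $\lambda$ in it at a point of $\Gamma_K$ on $s'$ either comes from $s$ or goes to $s''$. In the first case the basis vector is killed by $V_{s'}\to V_{s''}$. In the second it is sent to a basis vector, and these images are distinct. So the sum of the numbers $\dim K_s$ over the sides with label $i$ is $a_i$. Lemma \ref{lem:finite} now gives (iii) and the formulas in (i). Since $\g_\gamma$ determines $\gamma$, so does $M(\gamma)$.

We show that $M=M(\gamma)$ is indecomposable. Removing the passage edges from $\Gamma_\emptyset$ leaves paths $\pi_0,\dots,\pi_k$, and $\Res M$ is the direct sum of their string modules. The form identifies the dual of a basis vector of $V_p$ with its partner, up to sign. Hence, as an ordinary representation of $Q$, $M$ is obtained by gluing each $\pi_j$ at its ends to the dual paths $\pi_{j\pm1}^*$.

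If $v_0$ exists, say in $\pi_k$, then $\pi_k$ is also glued to $\pi_k^*$. In this case $M$ is a single string module, and it is indecomposable by \cite{BR}.

Otherwise $M=L\oplus L'$, where $L$ is the string module formed by $\pi_0,\pi_1^*,\pi_2,\dots$ and $L'$ is formed by $\pi_0^*,\pi_1,\pi_2^*,\dots$. Suppose that $M$ is the sum of two nonzero symmetric representations $M_1,M_2$. By Krull--Schmidt we may assume $M_1\cong L$ and $M_2\cong L'$ as ordinary representations. The restriction of $M_1$ to $\bar Q^{\mathrm{op}}$ is dual to $\Res M_1$, while that of $L$ is dual to $\Res L'$. Thus $\Res M_1\cong\Res M_2$, and $\g_\gamma=2\g_{M_1}$. This is impossible, because $\g_\gamma$ belongs to a $\ZZ$-basis.

For (ii), note that $\g_M$ is additive and $Z$ is multiplicative over components. Compatible arcs ending at the same orbifold point are equal. So Lemma \ref{lem:loc} applies directly, unless a pending arc $\gamma$ of weight $2$ is repeated.

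Group the copies of such an arc in pairs, with at most one left over. Write $M(\gamma)\oplus M(\gamma)=M(\gamma)\otimes\CC^2$, and choose an isotropic basis $f_1,f_2$ of $\CC^2$. The graph of the basis $\{b\otimes f_i\}$ consists of two copies of $\Gamma_\emptyset$, joined by a passage edge between $v_0\otimes f_1$ and $v_0\otimes f_2$. Declare $v_0\otimes f_1$ to be lower, together with all $b\otimes f_i$ for which $b$ is lower. Let $Z_0$ and $Z_1$ be the sums over the states of $\Gamma_\emptyset$ which omit and contain $v_0$. The state sum of the new path is $Z_0^2+2Z_0Z_1+Z_1^2=F_\gamma^2$. Lemma \ref{lem:loc} now applies to the whole direct sum.
\end{proof}

\begin{remark}
Part (i) covers all non-initial cluster variables if $\Orb$ has no punctures, or if it is closed with one marked point. A notch at a puncture enclosed in a self-folded triangle only exchanges the superscripts $+$ and $-$, by Step 3 of Proposition \ref{prop:states}. So one character, up to these exchanges, also suffices whenever $T$ encloses every puncture.
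\end{remark}

\begin{example}
Let $\Orb$ be a monogon with two orbifold points, so that $\bar Q$ is $p\to q$. Let $q$ have weight $2$. There is a pending arc $\gamma$ with two passages for which $\Gamma_\emptyset$ is
\[
v_1\sim v_2\leftarrow v_3\sim v_4\to v_0 .
\]
Here $\sim$ denotes a passage, $v_3,v_4$ have label $p$, the other points have label $q$, and $v_1,v_3$ are lower. If $p$ has weight $2$, then $(b_{qp},b_{pq})=(2,-2)$, and the theorem gives
\[
F_\gamma=(1+y_q)^3+2y_py_q^2(1+y_q)+y_p^2y_q^3,\qquad (g_p,g_q)=(4,-3).
\]
If $p$ has weight $\frac12$, then $(b_{qp},b_{pq})=(4,-1)$. Now $U_p$ must be $0$ or $V_p$, and
\[
F_\gamma=(1+y_q)^3+y_py_q^3,\qquad (g_p,g_q)=(2,-3).
\]
\end{example}

Finally, we show that for weight $2$ the position of $U_p$ in $V_p$ does not carry enough information. Integrals are taken with respect to the Euler characteristic.

\begin{proposition}\label{prop:nogo}
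Consider type $B_2$ with $\bar Q=(1\to p)$. There is no function $\omega$ on isometry classes of pairs $(V_p,U_p)$ such that, for all non-initial $\gamma$,
\[
F_\gamma=\int_{U\subseteq\Res M(\gamma)}\omega(V_p,U_p)\,y_1^{\dim U_1}y_p^{\dim U_p}\,d\chi .
\]
\end{proposition}

\begin{proof}
Take the arc with $F_\gamma=(1+y_p)^2+y_1y_p^2$. Then $V_p$ is a hyperbolic plane, and $V_1$ maps onto an isotropic line. Let $\omega_0$ be the value of $\omega$ on isotropic lines. There are two of them, and the other lines form a copy of $\CC^*$, which has Euler characteristic $0$. So the coefficients of $y_p$ and $y_1y_p$ in the integral are $2\omega_0$ and $\omega_0$. In $F_\gamma$ they are $2$ and $0$.
\end{proof}

\section{Proof of Lemma \ref{lem:loc}}\label{sec:proof}

For a family of subspaces $U=(U_i\subseteq V_i)_{i\in T}$, put
\[
\varphi(U)=2^{\sum_p\dim\rad U_p}
\]
if $U$ is a subrepresentation and $\rad U_p\subseteq\Lambda_p$ for all $p$. Put $\varphi(U)=0$ otherwise. The space of all subspaces of $\CC^m$ has Euler characteristic $2^m$. Hence $\chi(\Gr_\e(M,\Lambda))$ is the integral of the constructible function $\varphi$ over the families of the prescribed dimensions.

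If $U$ is spanned by $S\subseteq\mathcal B$, then $\rad U_p$ is spanned by the elements of $S_p$ whose partner is not in $S$. So $\varphi(U)=2^{h(S)}$ if $S$ is a state, and $\varphi(U)=0$ otherwise. It remains to show that the integral can be restricted to these coordinate families.

Call a partition $\mathcal P$ of $\mathcal B$ \emph{stable} if it refines the partition by vertices of $\bar Q$ and satisfies the following condition. Whenever two edges with the same label have one pair of corresponding ends in the same class, their other ends are in the same class. For arrow edges, corresponding ends are the two sources or the two targets; for the other edges, any ends correspond. The partition by vertices is stable.

Let $X_{\mathcal P}$ be the variety of families which are direct sums of subspaces of the spans of the classes. We will show that every non-discrete stable $\mathcal P$ has a strictly finer stable $\mathcal P'$ such that $\varphi$ has the same integral over $X_{\mathcal P}$ and $X_{\mathcal P'}$, in each dimension. The lemma then follows by induction.

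Let $G/\mathcal P$ be the graph whose vertices are the classes, obtained by identifying edges with the same label and the same classes at their ends. A \emph{weight} is a function $\mu:\mathcal B\to\mathbb Q$ for which there are constants $t_E$, one for each edge $E$ of $G/\mathcal P$, such that
\begin{align*}
\mu(b')-\mu(b)&=t_E&&\text{for every arrow edge $b\to b'$ over $E$},\\
\mu(b')+\mu(b)&=t_E&&\text{for all partners $b,b'$ over $E$}.
\end{align*}
Every function which is constant on the classes is a weight.

\begin{lemma}\label{lem:weight}
If $\mathcal P$ is not discrete, some weight is not constant on the classes.
\end{lemma}

\begin{proof}
Suppose that all weights are constant on the classes. Let $C$ be a component of $G/\mathcal P$, with $n$ vertices and $m$ edges. Suppose that $l$ of the components of $G$ over $C$ have a loop, and that $l'$ have none.

The constants $t_E$ can be chosen freely. Given them, a weight has one free parameter on a component without a loop, and is uniquely determined on a component with a loop. So the weights over $C$ form a space of dimension $m+l'$, and our assumption gives $m+l'=n$.

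The $l$ loops have distinct labels, so they give distinct loops of $C$. Therefore $m\ge n-1+l$, and $l+l'\le1$. It follows that exactly one component $G_0$ lies over $C$. Moreover $C$ is a tree, with one loop $E_0$ added if $G_0$ has a loop.

Two distinct edges at one vertex of $G_0$ cannot map to the same non-loop edge of $C$. Indeed, each arrow is injective on the basis vectors that it does not kill, and each vector has at most one partner. So a path in $G_0$ with no edge over $E_0$ maps to a walk without backtracking in a tree. If the path is nontrivial, its ends lie in different classes.

Suppose that some edge of $G_0$ other than its loop lies over $E_0$. Among the endpoints of such edges, take one nearest to the self-paired vector $v_0$. It is different from $v_0$ and lies in the class of $v_0$. The path joining it to $v_0$ has no edge over $E_0$, which is a contradiction. Hence $G_0\to C$ is injective on vertices. This holds for every $C$, so $\mathcal P$ is discrete.
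\end{proof}

Choose an integer-valued weight $\mu$ as in Lemma \ref{lem:weight}. Let $\mathcal P'$ be obtained by splitting each class according to the values of $\mu$. It is strictly finer than $\mathcal P$, and it is stable by the definition of a weight. Let $\zeta\in\CC^*$ act by $\zeta\cdot b=\zeta^{\mu(b)}b$. This action preserves $X_{\mathcal P}$ and the dimensions, and its fixed locus in $X_{\mathcal P}$ is $X_{\mathcal P'}$.

We check that $\varphi$ is invariant on $X_{\mathcal P}$. By stability, an arrow $\alpha$ maps the span of a class into the span of a single class. There it satisfies $\zeta\cdot f_\alpha(v)=\zeta^{t_E}f_\alpha(\zeta\cdot v)$. So the action preserves the property of being a subrepresentation.

Similarly, the span of a class in $V_p$ pairs nontrivially with the span of only one class. On these two spans, $\langle\zeta\cdot v,\zeta\cdot v'\rangle=\zeta^{t_E}\langle v,v'\rangle$. Hence $\rad(\zeta\cdot U_p)=\zeta\cdot\rad U_p$ for $U\in X_{\mathcal P}$. Finally, $\Lambda_p$ is invariant because it is spanned by basis vectors.

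The integral of a $\CC^*$-invariant constructible function equals its integral over the fixed locus. So $\varphi$ has the same integral over $X_{\mathcal P}$ and $X_{\mathcal P'}$, which completes the proof of Lemma \ref{lem:loc}.\qed

\end{document}
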